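# Small solutions of critical fractional Kirchhoff problems: a sharp condition on the Kirchhoff function and the role of the Ambrosetti–Rabinowitz condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Autuori, Fiscella and Pucci proved that a degenerate fractional Kirchhoff problem with critical growth has a solution for every large λ, and that this solution tends to zero as λ → ∞. We prove this in every dimension, with no global hypothesis on the continuous Kirchhoff function M. This also solves the open problem posed in their paper. For power-like nonlinearities we need only one condition on M along a sequence tending to zero, and we show that it is necessary in a model case. Without the Ambrosetti–Rabinowitz condition, we obtain small solutions for all λ outside a set of finite logarithmic measure. An example shows that the exceptional set can be unbounded.

## 1. Introduction

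### 1.1 Setting

Let $0<s<1<p<\infty$, $n>ps$ and $p^*=np/(n-ps)$. Let $\Omega\subset\mathbb R^n$ be a bounded domain. Let $K$ be a measurable kernel with $\min\{|x|^p,1\}K\in L^1(\mathbb R^n)$ and $K(x)\ge c_K|x|^{-n-ps}$ for some $c_K>0$. Put
$$\langle Lu,\varphi\rangle=\iint_{\mathbb R^{2n}}|u(x)-u(y)|^{p-2}(u(x)-u(y))(\varphi(x)-\varphi(y))K(x-y)\,dx\,dy$$
and $\|u\|^p=\langle Lu,u\rangle$. Let $Z$ be the completion of $C_c^\infty(\Omega)$ in this norm. It is reflexive and embeds compactly in $L^q(\Omega)$ for $1\le q<p^*$. Let $\beta$ be the best constant in
$$\int_\Omega|u|^{p^*}\le\beta\|u\|^{p^*},\qquad u\in Z.$$

Throughout, $M:[0,\infty)\to\mathbb R$ is continuous, and $f$ is a Carathéodory function with $f(x,t)=0$ for $t\le0$. Write $\mathscr M(t)=\int_0^tM$ and $F(x,t)=\int_0^tf(x,\tau)\,d\tau$. A *solution* always means a weak solution of
$$M(\|u\|^p)\,Lu=\lambda f(x,u)+u^{p^*-1},\qquad u\in Z,\quad u\ge0,\quad u\ne0.\tag{$P_\lambda$}$$

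We study the following property.

> **(S)** For every sufficiently large $\lambda$ there is a solution $u_\lambda$ of $(P_\lambda)$, and $\|u_\lambda\|\to0$ as $\lambda\to\infty$.

The usual hypotheses on $f$ are subcritical growth and the Ambrosetti–Rabinowitz condition:

- **(F)** $0<f(x,t)\le C(1+t^{q-1})$ for $t>0$, for some $q\in(1,p^*)$.
- **(AR)** $\sigma F(x,t)\le tf(x,t)$ for $t>0$, for some $\sigma\in(p,p^*)$.

### 1.2 Known results

For $p=2$, Fiscella and Valdinoci [FV] proved (S) for increasing $M$ with $M(0)>0$. They used a truncation of $M$ as in Figueiredo [Fi].

Autuori, Fiscella and Pucci [AFP, Theorem 1] treated $M(0)=0$, for $p=2$ and $2s<n<4s$. They assume (F), (AR) and $f=o(t^{2\gamma-1})$ at $0$. They require that $M$ be bounded away from zero on every half-line $[\tau,\infty)$ with $\tau>0$, that $M(t)\ge at$ on $[0,1]$ with $a>0$, and that
$$tM(t)\le\gamma\mathscr M(t)\quad\text{for all }t\ge0,\qquad 1\le\gamma<\sigma/p.\tag{1.1}$$
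When $\inf M>0$, they prove (S) if either (1.1) holds or $2M(0)<\sigma\inf M$. They pose the remaining case as an open problem.

Caponi and Pucci [CP] and Fiscella and Pucci [FP1, FP2] extended the method to general $p$. They also treat $\mathbb R^n$ and Hardy terms, which we do not consider. Their degenerate results of this type keep (1.1), together with a power lower bound for $M$ near zero.

On smooth bounded domains, Gabert and Rodrigues [GR] obtain positive and also sign-changing solutions for large $\lambda$ and all $n>ps$. They take $M$ increasing and, in the degenerate case, $M(t)/t^{\gamma-1}$ decreasing for some $\gamma<\sigma/p$. For the Laplacian, Hasani and Perera [HP] allow a general nondecreasing $M$. The recent paper [LMSB] proves the analogue of (S) on $\mathbb R^n$ for $M=a+bt^{\gamma-1}$ and a power nonlinearity with $\sigma>2\gamma$.

More general functions $M$ have been treated without the critical term [SS, GRSS]. For a pure power $f=t^{\sigma-1}$, scaling then gives a scalar equation involving $M(t)/t^{\sigma/2-1}$; see [GRSS, §1.2]. The critical term destroys this homogeneity.

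### 1.3 New results

We use the following local condition:

- **(C)** $M(t)>\beta\,t^{p^*/p-1}$ for all sufficiently small $t>0$.

**Theorem 1.** *Assume (F), (AR), (C) and*
$$\limsup_{t\to0^+}\frac{\mathscr M(t)}{t^{\sigma/p}}=\infty.\tag{1.2}$$
*Then (S) holds. In particular, under (F) and (AR), property (S) holds for every continuous $M$ with $M(0)>0$.*

The last sentence solves the open problem of [AFP]. Theorem 1 also contains their main theorem. Indeed, $M(t)\ge at$ and $n<4s$ give (C), while (1.1) gives $\mathscr M(t)\ge\mathscr M(1)t^\gamma$ on $[0,1]$, and hence (1.2).

Theorem 1 applies whenever $M(t)\ge ct^{\gamma-1}$ near $0$ with $c>0$ and $\gamma<\sigma/p$. It also applies to $M(t)=t^{\sigma/p-1}\log(1/t)$, which satisfies neither such a bound nor (1.1).

For power-like $f$ we can drop (C), weaken (1.2), and discard all hypotheses on $f$ away from zero.

**Theorem 2.** *Let $p<\sigma<p^*$. Suppose there are $t_0,C_0>0$ and a measurable $b\ge0$, not a.e. zero, such that*
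$$b(x)t^\sigma\le\sigma F(x,t)\le tf(x,t)\le C_0t^\sigma\qquad\text{for }0<t\le t_0.\tag{1.3}$$
*Suppose also that*
$$\limsup_{t\to0^+}\frac{M(t)}{t^{\sigma/p-1}}=\infty.\tag{1.4}$$
*Then (S) holds. Moreover, with $C$ independent of $\lambda$,*
$$\|u_\lambda\|_{L^\infty}\le C\|u_\lambda\|,\qquad \frac\lambda C\le\frac{M(\|u_\lambda\|^p)}{\|u_\lambda\|^{\sigma-p}}\le C\lambda.$$
*If in addition $\liminf_{t\to0^+}M(t)/t^{\sigma/p-1}<\infty$, then $(P_\lambda)$ has infinitely many solutions for each large $\lambda$.*

Here $M$ may vanish or change sign arbitrarily close to $0$. An example is $M(t)=t^{\gamma-1}(\sin(1/t)-\frac12)$ with $1<\gamma<\sigma/p$. For this function $\mathscr M<0$ near $0$, so the energy has no mountain pass geometry there.

By the *model case* we mean $p=2$, $n\ge2$, $\Omega=B_1$ the unit ball, and $L=(-\Delta)^s$.

**Theorem 3.** *In the model case, let $f=t_+^{\sigma-1}$ with $2<\sigma<2^*$, and assume $\liminf_{t\to0^+}M(t)/t^{2^*/2-1}>\beta$. Then (S) holds if and only if (1.4) holds.*

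Next we remove (AR), and put no superlinearity or monotonicity condition in its place.

**Theorem 4.** *Assume (F) and (C). Suppose that, for some $\sigma\in[p,p^*)$,*
$$F(x,t)=o(t^\sigma)\ \text{ as }t\to0^+\text{, uniformly in }x,\qquad\limsup_{t\to0^+}\frac{\mathscr M(t)}{t^{\sigma/p}}>0.$$
*Then there is a measurable set $E\subset[1,\infty)$ with $\int_Ed\lambda/\lambda<\infty$ such that $(P_\lambda)$ has a solution $u_\lambda$ for every $\lambda\in[1,\infty)\setminus E$. Moreover $\|u_\lambda\|\to0$ as $\lambda\to\infty$ outside $E$.*

With $\sigma=2\gamma$, this covers the hypotheses of [AFP, Theorem 1] with (AR) deleted. The exceptional set cannot be avoided, even for constant $M$.

**Theorem 5.** *In the model case, let $M\equiv1$. There are $\delta>0$, a sequence $\lambda_k\to\infty$ and a Carathéodory function $f$ such that:*

1. *$0<f(x,t)\le t$ for $t>0$, and $f(x,t)=o(t)$ as $t\to0^+$, uniformly in $x$;*
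2. *no problem $(P_{\lambda_k})$ has a solution with $\|u\|\le\delta$.*

To my knowledge these five statements are new. Borrowed techniques are credited where they are used.

## 2. Two lemmas

In this section $f$ satisfies $0\le f(x,t)\le C(1+|t|^{q-1})$ with $1<q<p^*$, and $\lambda>0$. Let $m:[0,\infty)\to\mathbb R$ be continuous; later it will be a modification of $M$. Put
$$A(r)=\int_0^rm(\rho^p)\rho^{p-1}d\rho,\qquad\Psi(u)=\int_\Omega F(x,u),$$
$$J(u)=J_\lambda(u)=A(\|u\|)-\lambda\Psi(u)-\frac1{p^*}\int_\Omega u_+^{p^*}.$$
Then $J\in C^1(Z)$.

If $u\in Z$ and $\phi$ is Lipschitz with $\phi(0)=0$, then $\phi(u)\in Z$. For $u\in C_c^\infty(\Omega)$ this follows by mollification, and in general by weak compactness. Pointwise inequalities for the integrands give
$$\langle Lu,u_-\rangle\le-\|u_-\|^p,\qquad\langle Lu,(u-k)_+\rangle\ge\|(u-k)_+\|^p\quad(k\ge0),$$
where $u_-=\max\{-u,0\}$. Testing with $u_-$ shows that every critical point of $J$ with $m(\|u\|^p)>0$ is nonnegative.

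The first lemma is the Brezis–Lieb argument of [AFP], applied at a single radius. Global conditions of this kind appear in [FF, AMS].

**Lemma 6.** *Suppose $J'(u_j)\to0$, $\|u_j\|\to r>0$ and $m(r^p)>\beta r^{p^*-p}$. Then $(u_j)$ has a convergent subsequence.*

*Proof.* Pass to a subsequence with $u_j\to u$ weakly in $Z$, strongly in $L^q$, and a.e. Put $z_j=u_j-u$. For $1<a<\infty$, a sequence that is bounded in $L^a$ and converges a.e. also converges weakly. Together with the Brezis–Lieb lemma [BL], this gives
$$\langle Lu_j,z_j\rangle=\|u_j\|^p-\|u\|^p+o(1)=\|z_j\|^p+o(1),$$
$$\int(u_j)_+^{p^*-1}z_j=\int|(u_j)_+-u_+|^{p^*}+o(1)\le\beta\|z_j\|^{p^*}+o(1).$$
Also $\int f(x,u_j)z_j\to0$. By the first line, $\ell=\lim\|z_j\|$ exists and $\ell\le r$. Since $\langle J'(u_j),z_j\rangle\to0$, we get
$$m(r^p)\ell^p\le\beta\ell^{p^*}\le\beta r^{p^*-p}\ell^p.$$
Hence $\ell=0$. ∎

The second lemma replaces the global condition (1.1) by a barrier at one radius.

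**Lemma 7.** *Assume (AR). Let $R>0$. Suppose $m$ is constant on $[R^p,\infty)$ and $m(r^p)>\beta r^{p^*-p}$ for $0<r\le R$. Put*
$$D=A(R)-\tfrac1\sigma m(R^p)R^p.$$
*Suppose that*

*(i) $\inf_{\|u\|=\rho}J(u)>0$ for some $\rho\in(0,R)$;*

*(ii) $\max_{0\le r\le R}J(rv)<D$ for some $v$ with $\|v\|=1$.*

*Then $J$ has a nonnegative critical point $u$ with $0<\|u\|<R$, at the mountain pass level*
$$c=\inf\Big\{\max_{[0,1]}J\circ\xi:\ \xi\in C([0,1],Z),\ \xi(0)=0,\ \|\xi(1)\|\ge R,\ J(\xi(1))<0\Big\}.$$

*Proof.* By (AR) and $\sigma<p^*$, for $\|u\|\ge R$ we have
$$J(u)-\tfrac1\sigma\langle J'(u),u\rangle\ge D+\big(\tfrac1p-\tfrac1\sigma\big)m(R^p)\big(\|u\|^p-R^p\big).\tag{2.1}$$
Therefore $r^{-\sigma}(J(rv)-D)$ is nonincreasing for $r\ge R$. By (ii) it is negative at $R$. So $J(rv)<D$ for all $r\ge0$, and $J(rv)\to-\infty$. Together with (i), this gives $0<c<D$.

The minimax principle [W, Theorem 2.8] gives a sequence with $J(u_j)\to c$ and $J'(u_j)\to0$. By (2.1) it is bounded. Then (2.1) and $c<D$ force $\|u_j\|<R$ for large $j$. Since $c>0$, a subsequence has $\|u_j\|\to r\in(0,R]$.

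Lemma 6 now gives a critical point $u\ne0$ at level $c$. It is nonnegative, and $\|u\|<R$ by (2.1). ∎

## 3. Proof of Theorem 1

By (1.2), the $C^1$ function $r\mapsto r^{-\sigma}\mathscr M(r^p)$ is not nondecreasing on any interval $(0,\varepsilon)$. So its derivative is negative at arbitrarily small points $R$. At such a point,
$$D=\tfrac1p\mathscr M(R^p)-\tfrac1\sigma M(R^p)R^p>0.$$
Fix such an $R\le1$, small enough that the inequality in (C) holds on $(0,R^p]$. Put $m(t)=M(\min\{t,R^p\})$. We check the two hypotheses of Lemma 7.

By (AR), $F(x,t)\le F(x,1)t^\sigma$ for $0\le t\le1$. With (F), this gives $F(x,t)\le C(t^\sigma+t^{p^*})$ for all $t\ge0$. Hence
$$J_\lambda(u)\ge\tfrac1p\mathscr M(\|u\|^p)-C_\lambda\|u\|^\sigma\qquad\text{for }\|u\|\le R.$$
So (1.2) gives (i) for every $\lambda$.

Fix $v\ge0$ with $\|v\|=1$. The functions $A(r)$ and $\Psi(rv)$ are increasing, and $\Psi(\varepsilon v)>0$ for $\varepsilon>0$. For $0<\varepsilon<R$ we therefore have
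$$\max_{0\le r\le R}J_\lambda(rv)\le\max\{A(\varepsilon),\ A(R)-\lambda\Psi(\varepsilon v)\}.\tag{3.1}$$
Thus the left side tends to $0$ as $\lambda\to\infty$, and (ii) holds for large $\lambda$.

Lemma 7 gives a solution of $(P_\lambda)$ of norm less than $R$ for all $\lambda\ge\lambda(R)$. Choose admissible radii $R_k\downarrow0$ and numbers $\lambda_k\ge\lambda(R_k)$ increasing to $\infty$. Using $R_k$ for $\lambda\in[\lambda_k,\lambda_{k+1})$ proves (S).

If $M(0)>0$, then (C) and (1.2) hold because $p<\sigma<p^*$. ∎

**Remark.** Under the hypotheses of [AFP, Theorem 1], these solutions can be taken at the usual mountain pass level of the untruncated functional $J^0$.

To see this, note that $J^0(te)\le t^{p\gamma}J^0(e)$ for $t\ge1$. So paths ending in $\{J^0<0\}$ can be prolonged to norm at least $R$. For both $J$ and $J^0$, the left side of (2.1) is at least $D_1=(1-p\gamma/\sigma)A(R)>0$ when $\|u\|\ge R$. A path below level $D_1$ can therefore be continued along a ray from its first point of norm $R$, without raising its maximum. Hence the two levels agree once $c<D_1$.

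## 4. Proof of Theorem 2

**Step 1: modification of $f$.** Following an idea of Costa and Wang [CW], we change $f$ for $t>t_0$ and recover the original problem from an $L^\infty$ bound. For $t>t_0$, replace $f(x,t)$ by $f(x,t_0)(t/t_0)^{\sigma-1}$. For such $t$,
$$\sigma F(x,t)=\sigma F(x,t_0)+t_0f(x,t_0)\big((t/t_0)^\sigma-1\big).$$
This lies between $\sigma F(x,t_0)(t/t_0)^\sigma$ and $tf(x,t)$. So (1.3) now holds for all $t>0$.

**Step 2: modification of $M$ on both sides of an interval.** Fix $v\ge0$ with $\|v\|=1$ and $\mu:=\int bv^\sigma>0$. Fix $\Lambda>\mu$ such that $C_0\int|u|^\sigma\le(\Lambda-1)\|u\|^\sigma$ on $Z$. Put
$$h(r)=M(r^p)r^{p-\sigma},\qquad H=\lambda\mu/2.$$
Let $\varepsilon\in(0,1]$, and let $\lambda$ be so large that
$$\lambda>\beta,\qquad H>\beta,\qquad H>h(\varepsilon).\tag{4.1}$$
By (1.4), $h$ exceeds $\lambda\Lambda$ somewhere in $(0,\varepsilon)$. By continuity there are $0<\rho<R<\varepsilon$ with
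$$h(\rho)=\lambda\Lambda,\qquad h(R)=H,\qquad H<h<\lambda\Lambda\ \text{ on }(\rho,R).$$

Define a continuous function $m$ by
$$m(r^p)=\begin{cases}\lambda\Lambda r^{\sigma-p},&0\le r\le\rho,\\ M(r^p),&\rho\le r\le R,\\ M(R^p),&r\ge R.\end{cases}$$
Put $\tilde h(r)=m(r^p)r^{p-\sigma}$. On $(0,R]$ we have $\tilde h\ge H>\beta\ge\beta r^{p^*-\sigma}$. Thus $m(r^p)>\beta r^{p^*-p}$ there.

**Step 3: a critical point with $\rho<\|u\|<R$.** For $0<\|u\|\le\rho$,
$$\langle J'(u),u\rangle\ge\lambda\Lambda\|u\|^\sigma-\lambda(\Lambda-1)\|u\|^\sigma-\beta\|u\|^{p^*}\ge(\lambda-\beta)\|u\|^\sigma>0.$$
So $J$ has no nonzero critical point in this ball. Integrating along rays gives hypothesis (i) of Lemma 7.

Since $\lambda\Psi(rv)\ge2Hr^\sigma/\sigma$, for $0\le r\le R$ we have
$$D-J(rv)\ge\int_r^R\tilde h(\tau)\tau^{\sigma-1}d\tau-\frac{HR^\sigma}\sigma+\frac{2Hr^\sigma}\sigma=\int_r^R(\tilde h(\tau)-H)\tau^{\sigma-1}d\tau+\frac{Hr^\sigma}\sigma>0.$$
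This is hypothesis (ii). We obtain a critical point $u\ge0$ with $\rho<\|u\|<R$. In this range $m(\|u\|^p)=M(\|u\|^p)$, and
$$\lambda\mu/2<h(\|u\|)<\lambda\Lambda.$$

**Step 4: the $L^\infty$ bound.** The function $w=u/\|u\|$ satisfies, weakly,
$$Lw\le\frac{2C_0}\mu w^{\sigma-1}+\frac1Hw^{p^*-1}.$$
Let $\kappa>0$, to be fixed below, and assume $H\ge2/\kappa$. There is $T=T(\kappa)>0$, independent of $\lambda$ and $\varepsilon$, such that the right side is at most $\kappa w^{p^*-1}$ where $w\ge T$.

We use De Giorgi's iteration. Put $w_j=(w-T(2-2^{-j}))_+$ and $Y_j=\int w_j^{p^*}$. On $\{w_{j+1}>0\}$ we have $T\le w\le2^{j+2}w_j$. Testing with $w_{j+1}$ gives $\|w_{j+1}\|^p\le\kappa2^{(j+2)p^*}Y_j$. Hence
$$Y_{j+1}\le\beta\big(\kappa2^{(j+2)p^*}Y_j\big)^{p^*/p},\qquad Y_0\le\beta.$$
Let $\zeta=2^{-(p^*)^2/(p^*-p)}$. Fix $\kappa$ so small that $(\kappa4^{p^*}\beta)^{p^*/p}\le\zeta$. Induction gives $Y_j\le\beta\zeta^j\to0$. Thus $w\le2T$, that is, $u\le2T\|u\|$.

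**Conclusion.** If $2T\varepsilon\le t_0$, then $u$ solves the original problem, and $\|u\|<\varepsilon$. For each such $\varepsilon$ this works for all large $\lambda$. As in Section 3, we obtain (S) with the stated estimates.

If $\liminf_{r\to0}h(r)<\infty$, then for each fixed large $\lambda$, condition (4.1) holds for arbitrarily small $\varepsilon$. This gives infinitely many solutions. ∎

## 5. Proof of Theorem 3

We use two groups of known facts about the model case.

**(G)** The Green function $G$ of $(-\Delta)^s$ in $B_1$ is positive. It is bounded above by the Riesz kernel of $(-\Delta)^{-s}$ on $\mathbb R^n$, and also by $C(1-|x|)^s|x-y|^{-n}$. For bounded $\psi$, the function $G\psi=\int G(\cdot,y)\psi(y)\,dy$ lies in $Z\cap C(\overline{B_1})$ and solves $L(G\psi)=\psi$. Moreover $G1=c(1-|x|^2)^s$. See [Bu, RS].

**(P)** Let $w\in Z$ be a nonnegative solution of $Lw=g(w)$, where $g(t)=t^{\sigma-1}+\nu t^{2^*-1}$ and $\nu>0$. Then $w$ is bounded [BCSS, Proposition 2.2]. It is radial and nonincreasing [JW]. The quotient $w/(1-|x|)^s$ is continuous up to the boundary, and the Pohozaev identity [RS, Theorem 1.1] reads
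$$\Big(\frac{2n}\sigma-n+2s\Big)\int_{B_1}w^\sigma=\Gamma(1+s)^2\int_{\partial B_1}\Big(\frac w{(1-|x|)^s}\Big)^2.\tag{5.1}$$
The critical terms cancel in (5.1), and the coefficient on the left is positive.

We first show that every such $w$ satisfies
$$\int w^\sigma\le C,\qquad\text{with $C$ independent of $\nu$ and $w$}.\tag{5.2}$$
The argument follows de Figueiredo, Lions and Nussbaum [dFLN].

Both $g(w)$ and $G1$ are radially nonincreasing. Chebyshev's integral inequality and Hölder's inequality give
$$\int g(w)\le C\int g(w)\,G1=C\int w\le C\Big(\int g(w)\Big)^{1/(\sigma-1)}.$$
Since $\sigma>2$, we get $\int g(w)\le C$. By monotonicity, $g(w(y))\le C$ for $|y|\ge1/2$.

Now split the integral $w=G(g(w))$ at $|y|=1/2$. By (G), $w(x)\le C(1-|x|)^s$ for $|x|\ge3/4$. Then (5.1) gives (5.2).

Suppose (S) holds. Write $u=u_\lambda$ and $M_\lambda=M(\|u\|^2)$. By the hypothesis on $M$, there is $\kappa\in(0,1)$ such that, for large $\lambda$, we have $M_\lambda>0$ and
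$$\beta\|u\|^{2^*}\le(1-\kappa)M_\lambda\|u\|^2.$$
Testing the equation with $u$ gives $\kappa M_\lambda\|u\|^2\le\lambda\int u^\sigma$.

The function $w=(\lambda/M_\lambda)^{1/(\sigma-2)}u$ solves an equation as in (P). The last inequality becomes $\kappa\|w\|^2\le\int w^\sigma$. By (5.2), $\|w\|\le C$, which means
$$M(\|u_\lambda\|^2)\ge c\lambda\|u_\lambda\|^{\sigma-2}.$$
Letting $\lambda\to\infty$ proves (1.4). The converse is Theorem 2. ∎

## 6. Proof of Theorem 4

We use a quantitative form of the monotonicity trick of Struwe [St] and Jeanjean [Je].

**Step 1: a coercive modification.** Choose $R>0$ so that the inequality in (C) holds on $(0,R^p]$. Put $m=M$ on $[0,R^p]$, and
$$m(t)=M(R^p)(t/R^p)^{p^*/p-1}\qquad\text{for }t\ge R^p.$$
Then $m(r^p)>\beta r^{p^*-p}$ for all $r>0$. The function $A_0(r)=A(r)-\beta r^{p^*}/p^*$ vanishes at $0$ and is strictly increasing. For large $r$ it is at least $cr^{p^*}$ with $c>0$. Also
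$$J_\lambda(u)\ge A_0(\|u\|)-\lambda\Psi(u).\tag{6.1}$$
Since $q<p^*$, the functional $J_\lambda$ is coercive. By Lemma 6 it satisfies the Palais–Smale condition at every level.

Fix $e\ge0$ with $\|e\|=R$, and $\lambda_0\ge1$ with $J_{\lambda_0}(e)<0$. For $\lambda\ge\lambda_0$, let $c(\lambda)$ be the infimum of $\max J_\lambda\circ\xi$ over all paths $\xi$ from $0$ to $e$.

For every $\varepsilon>0$ we have $F(x,t)\le\varepsilon|t|^\sigma+C_\varepsilon|t|^{p^*}$. Hence, for fixed $\lambda$,
$$J_\lambda(u)\ge A(\|u\|)-o(\|u\|^\sigma)\qquad\text{as }u\to0.$$
The hypothesis on $\mathscr M$ then gives a small sphere on which $\inf J_\lambda>0$. So $c(\lambda)>0$. The function $c$ is nonincreasing, and $c(\lambda)\to0$ by (3.1).

**Step 2.** *If $c$ is differentiable at $\lambda>\lambda_0$, then $J_\lambda$ has a critical point $u_\lambda$ at level $c(\lambda)$ with $\Psi(u_\lambda)\le|c'(\lambda)|$.*

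Write $c=c(\lambda)$ and $k=|c'(\lambda)|$, and suppose the claim is false. The set of critical points at level $c$ is compact. So it lies in the open set $N=\{\Psi>k+2\eta\}$ for some $\eta>0$.

The deformation theorem [Ra, Theorem A.4] gives $\varepsilon>0$ and a continuous map $\Theta:Z\to Z$ with these properties: it fixes $\{J_\lambda\le0\}$, it does not increase $J_\lambda$, and
$$\Theta\big(\{J_\lambda\le c+\varepsilon\}\setminus N\big)\subset\{J_\lambda\le c-\varepsilon\}.$$
For small $d>0$ there is a path $\xi$ from $0$ to $e$ along which
$$J_{\lambda-d}\le c+(k+\eta)d\le c+\varepsilon.$$
Now $J_\lambda=J_{\lambda-d}-d\Psi$. So $J_\lambda\le c+\varepsilon$ on the whole path, and $J_\lambda\le c-\eta d$ on its part in $N$. Thus $\max J_\lambda\circ\Theta\circ\xi<c$, a contradiction.

**Step 3: the exceptional set.** By (6.1) and Step 2,
$$A_0(\|u_\lambda\|)\le c(\lambda)+\lambda|c'(\lambda)|.\tag{6.2}$$
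Since $c$ is positive and nonincreasing, it is differentiable a.e. and $\int_{\lambda_0}^\infty|c'|\le c(\lambda_0)$. Choose a positive nondecreasing function $\omega$ with $\omega(\lambda)\to\infty$ and $\int_{\lambda_0}^\infty\omega|c'|<\infty$.

Let $E_0$ be the set of $\lambda>\lambda_0$ at which either $c$ is not differentiable or $\lambda|c'(\lambda)|>1/\omega(\lambda)$. Then
$$\int_{E_0}\frac{d\lambda}\lambda\le\int_{\lambda_0}^\infty\omega|c'|<\infty.$$
By (6.2), $\|u_\lambda\|\to0$ as $\lambda\to\infty$ outside $E_0$. So there is $\lambda_1\ge\lambda_0$ such that $\|u_\lambda\|<R$ for all $\lambda>\lambda_1$ outside $E_0$. These $u_\lambda$ solve $(P_\lambda)$. Take $E=E_0\cup[1,\lambda_1]$. ∎

## 7. Proof of Theorem 5

The idea is as follows. At $\lambda=\lambda_k$, we make the total nonlinearity lie just below a resonant linear function $V(x)t$ in the region under the graph of a concentrated eigenfunction $U$. This excludes small solutions. Because $U$ is concentrated, the change in $f$ is too small to affect the earlier values $\lambda_j$.

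**Step 1: concentrated eigenfunctions.** For $0<\varepsilon\le1/2$ let
$$\mathcal U_\varepsilon(x)=c_{n,s}\Big(\frac\varepsilon{\varepsilon^2+|x|^2}\Big)^{(n-2s)/2}.$$
The constant is chosen so that $\mathcal U_\varepsilon=(-\Delta)^{-s}\mathcal U_\varepsilon^{2^*-1}$ on $\mathbb R^n$; see [Li]. On $B_1$ put $Tw=G(\mathcal U_\varepsilon^{2^*-2}w)$. By (G), $T\mathcal U_\varepsilon\le\mathcal U_\varepsilon$. Hence
$$W=\sum_{j\ge1}2^{-j}T^j(\mathcal U_\varepsilon\mathbf 1_{B_\varepsilon})$$
satisfies $0<W\le\mathcal U_\varepsilon$ in $B_1$ and $W=\frac12T(W+\mathcal U_\varepsilon\mathbf 1_{B_\varepsilon})$. So $W\in Z$ is continuous and $LW=VW$, where
$$V=\tfrac12\,\mathcal U_\varepsilon^{2^*-2}\big(1+\mathcal U_\varepsilon\mathbf 1_{B_\varepsilon}/W\big).$$
For fixed $\varepsilon$ we have $0<\inf V\le\sup V<\infty$ on $B_1$.

Fix a nonzero $\varphi\ge0$ in $C_c^\infty(B_1)$, and test the equation with $\varepsilon^{-(n-2s)/2}\varphi(x/\varepsilon)$. By scaling,
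$$\|W\|\,\|\varphi\|\ge\tfrac12\int\mathcal U_1^{2^*-1}\varphi.$$
Thus $\|W\|\ge c_0>0$, with $c_0$ independent of $\varepsilon$.

Fix $\delta>0$ such that $(2\delta/c_0)^{2^*-2}\le\frac14$ and $\beta\delta^{2^*-2}\le\frac14$. Then $U=2\delta W/\|W\|$ satisfies
$$LU=VU,\qquad\|U\|=2\delta,\qquad0<U\le\mathcal U_\varepsilon,\qquad U^{2^*-2}\le V/2.\tag{7.1}$$

The eigenvalue problem $Lz=\mu Vz$ has discrete spectrum. A first eigenfunction cannot change sign, since $\|\,|z|\,\|<\|z\|$ for sign-changing $z$. So no first eigenfunction is $V$-orthogonal to $U$. It follows that the first eigenvalue is $1$ and is simple. Hence there is $c_\varepsilon>0$ with
$$\|z\|^2-\int Vz^2\ge c_\varepsilon\|z\|^2\qquad\text{for all }z\perp U\text{ in }Z.\tag{7.2}$$

**Step 2: nonexistence is stable.** Let $\mathcal F$ be the class of Carathéodory functions that vanish for $t\le0$ and have property 1 of Theorem 5. Call $\lambda$ *bad for $f$* if $(P_\lambda)$ has no solution with $\|u\|\le\delta$. Put
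$$d(f,\tilde f)=\Big\|\sup_{t>0}\frac{|f(\cdot,t)-\tilde f(\cdot,t)|}t\Big\|_{L^{n/2s}(B_1)}.$$

*Claim. If $\lambda$ is bad for $f\in\mathcal F$, there is $\kappa>0$ such that $\lambda$ is bad for every $\tilde f\in\mathcal F$ with $d(f,\tilde f)<\kappa$.*

Since $f=o(t)$, we have $\|J'(u)\|\ge\frac12\|u\|$ near $0$. On the rest of the ball $\|u\|\le\delta$, Lemma 6 shows that $\|J'(u)\|$ is bounded away from zero. So $\|J'(u)\|\ge c\|u\|$ on the whole ball, for some $c>0$. By the Hölder and Sobolev inequalities, replacing $f$ by $\tilde f$ changes $J'(u)$ by at most $C\lambda\,d(f,\tilde f)\|u\|$. The claim follows.

**Step 3: creating a bad value.** Fix $f\in\mathcal F$, $\varepsilon\in(0,\frac12]$ and $\lambda\ge\sup V$. Put $\theta=\inf V/(4\lambda)$. Let $\chi:[0,\infty)\to[\theta,1]$ be continuous, equal to $\theta$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. For $\eta>0$ and $t\ge0$ define
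$$\hat f(x,t)=\max\Big\{\chi\Big(\frac t{U(x)}\Big)f(x,t),\ \frac{V(x)(t-\eta)-t^{2^*-1}}\lambda\Big\}.\tag{7.3}$$
Extended by zero for $t<0$, this function belongs to $\mathcal F$.

*Claim. If $\eta$ is small enough, then $\lambda$ is bad for $\hat f$.*

The total nonlinearity is
$$g_\eta:=\lambda\hat f+t^{2^*-1}=\max\{\lambda\chi(t/U) f+t^{2^*-1},\ V(t-\eta)\}.$$
For $t\le U(x)$, the first entry is at most $\frac34Vt$, by (7.1) and the choice of $\theta$. Therefore
$$V(t-\eta)_+\le g_\eta\le\lambda t+t^{2^*-1}\qquad\text{for }t\ge0,\tag{7.4}$$
$$Vt-g_\eta\ge\tfrac14V\min\{t,\eta\}\qquad\text{for }0\le t\le U(x).\tag{7.5}$$

Suppose the claim fails. Then there are $\eta_j\to0$ and $u_j\ge0$ with $Lu_j=g_{\eta_j}(x,u_j)$ and $0<\|u_j\|\le\delta$. Constants below may depend on $\varepsilon$ and $\lambda$, but not on $j$.

Write $u_j=\tau_jU+z_j$ with $z_j\perp U$. Then $|\tau_j|\le\frac12$. On the set $S_j=\{u_j>U\}$ we therefore have
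$$U<u_j\le2z_j.\tag{7.6}$$
Let $P_j$ and $Q_j$ be the positive and negative parts of $g_{\eta_j}(x,u_j)-Vu_j$. Then
$$Lz_j-Vz_j=P_j-Q_j,\qquad\int P_jU=\int Q_jU.\tag{7.7}$$
The second identity follows by testing the first with $U$. By (7.4) and (7.5),
$$Q_j\le V\min\{u_j,\eta_j\},\qquad P_j\le(\lambda u_j+u_j^{2^*-1})\mathbf 1_{S_j}.\tag{7.8}$$

*(a) We have $z_j\to0$ in $Z$.* Let $a=2n/(n+2s)$, the exponent dual to $2^*$. By (7.8), $Q_j\to0$ uniformly, so $\int P_jU\to0$. The functions $P_j$ are nonnegative and bounded in $L^a$, and $U>0$. Hence $P_j\rightharpoonup0$ in $L^a$.

Every weak limit point $z$ of $(z_j)$ then satisfies $Lz=Vz$ and $z\perp U$. By (7.2), $z=0$. So $z_j\to0$ in $L^2$. Testing (7.7) with $z_j$, and using (7.6) and (7.8), we get
$$\|z_j\|^2\le o(1)+2\int u_j^{2^*-2}z_j^2\le o(1)+2\beta\delta^{2^*-2}\|z_j\|^2\le o(1)+\tfrac12\|z_j\|^2.$$
Thus $\|z_j\|\to0$. By (7.6), also $|S_j|\to0$.

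*(b) An upper bound for $\int P_jU$.* Put $\mu_j=\min\{\|u_j\|,\eta_j\}>0$. By (7.6), (7.8) and Hölder's inequality,
$$\|Q_j\|_{L^a}\le C\mu_j,\qquad\|P_j\|_{L^a}\le C\big(|S_j|^{2s/n}+\|z_j\|^{2^*-2}\big)\|z_j\|=o(1)\|z_j\|.$$
By (7.2) and (7.7), $\|z_j\|\le C(\|P_j\|_{L^a}+\|Q_j\|_{L^a})$. So $\|z_j\|\le C\mu_j$ for large $j$, and
$$\int P_jU=o(\mu_j).$$

*(c) A lower bound for $\int Q_jU$.* Put $v_j=u_j/\|u_j\|$. Testing the equation with $u_j$ and using (7.4) gives $1\le\lambda\int v_j^2+\frac14$. So a subsequence of $(v_j)$ converges in $L^2$ to some nonzero $v\ge0$. By (7.5),
$$\frac1{\mu_j}\int Q_jU\ge\frac14\int_{B_1\setminus S_j}VU\min\{v_j,1\}\longrightarrow\frac14\int_{B_1}VU\min\{v,1\}>0.$$

Parts (b) and (c) contradict the second identity in (7.7). This proves the claim.

**Step 4: iteration.** For every $\eta$, definition (7.3) gives
$$|\hat f-f|\le f\,\mathbf 1_{\{t\le2U(x)\}}+\lambda^{-1}Vt.\tag{7.9}$$
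The function
$$x\mapsto\sup\{f(x,t)/t:\ 0<t\le2\,\mathcal U_\varepsilon(x)\}$$
is at most $1$, and tends to $0$ for $x\ne0$ as $\varepsilon\to0$. By dominated convergence, we can make $d(\hat f,f)$ as small as we wish, uniformly in $\eta$, by taking first $\varepsilon$ small and then $\lambda$ large.

Start with $f_0=\min\{t_+,t_+^2\}$. Given $f_{k-1}$, choose in turn $\varepsilon_k\le2^{-k}$ (which determines $U_k$ and $V_k$), then $\lambda_k\ge\max\{k,2^k\sup V_k\}$, and then $\eta_k$. Let $f_k$ be obtained from $f_{k-1}$ by (7.3). By Step 3 and the previous paragraph, we can arrange that $\lambda_k$ is bad for $f_k$ and that
$$d(f_k,f_{k-1})\le2^{-k}\kappa_j\qquad\text{for }1\le j<k.\tag{7.10}$$
Here $\kappa_j$ is the constant from Step 2 for the pair $(f_j,\lambda_j)$.

Let $x\ne0$. Then $\sum_kU_k(x)<\infty$, and by (7.9),
$$|f_k(x,t)-f_{k-1}(x,t)|\le2U_k(x)+2^{-k}t\qquad(t\ge0).$$
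So $f_k(x,\cdot)$ converges locally uniformly to a function $f(x,\cdot)$. Put $f(0,t)=f_0(t)$. Then $f$ is a Carathéodory function.

For $x\ne0$ and $t>0$, we have $t\ge2U_k(x)$ for all large $k$. For these $k$, (7.3) gives $f_k(x,t)\ge f_{k-1}(x,t)>0$. So $f(x,t)>0$. Also, by induction from (7.3),
$$f(x,t)\le\max\Big\{f_0(t),\ \sup_k2^{-k}(t-\eta_k)_+\Big\}.$$
The right side is at most $t$ and is $o(t)$ as $t\to0^+$. Hence $f\in\mathcal F$.

Finally, (7.10) gives
$$d(f,f_j)\le\sum_{k>j}2^{-k}\kappa_j<\kappa_j\qquad\text{for every }j\ge1.$$
By Step 2, every $\lambda_j$ is bad for $f$. ∎

**Open questions.** I do not know whether (C) can be removed from Theorems 1 and 4, as it was in Theorem 2. The necessity of (1.4) is proved here only in the setting of Theorem 3.
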